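\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Shrinking solitons with Weyl tensor bounded below]{Gradient Shrinking Solitons with Weyl Tensor Bounded from Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete gradient shrinking solitons whose Weyl operator satisfies $W\ge-\frac{R}{n(n-1)}$ when $n\ge16$, or $W\ge-\frac{R}{n(n+2)}$ when $5\le n\le15$. No other curvature condition is imposed. As a consequence we find, in every dimension, the exact range of constants $\gamma$ for which $W\ge-\gamma R$ forces the Weyl tensor to vanish.
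\end{abstract}

\maketitle

\section{Introduction}

A gradient shrinking soliton $(M^n,g,f)$ is a connected Riemannian manifold together with a smooth function such that, after scaling, $\Ric+\nabla^2f=\frac12g$. We write $R$ for the scalar curvature. The curvature tensor $\Rm$ and the Weyl tensor $W_g$ are regarded as operators on $\Lambda^2TM$, with $\Rm$ equal to the identity on the unit sphere.

These solitons model singularities of the Ricci flow, and one would like to classify them. In dimension 3 this was achieved by Ivey, Perelman, Ni-Wallach, Naber and Cao-Chen-Zhu (see \cite{CCZ}). In higher dimensions, building on Ni-Wallach \cite{NW} and Petersen-Wylie \cite{PW}, Z.-H. Zhang proved the following.

\begin{theorem}[\cite{Zh}]\label{zhang}
A complete gradient shrinking soliton with $W_g=0$ is a finite quotient of $\RR^n$, $S^{n-1}\times\RR$ or $S^n$.
\end{theorem}

Most later extensions replace $W_g=0$ by a weaker equation. Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and Munteanu-Sesum \cite{MS} treated $\dv W_g=0$, Cao-Chen \cite{CC} the Bach-flat case, and Catino-Mastrolia-Monticelli \cite{CMM} the case $\dv^4W_g=0$; see also \cite{LY}. Inequalities for $W_g$ have been studied mainly in dimension 4, for instance in \cite{LNW,CRZ,CW}. In general dimension, Catino \cite{Ca} reached the conclusion of Theorem \ref{zhang} assuming $\Ric\ge0$ and
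$$|W_g|R\le\sqrt{\tfrac{2(n-1)}{n-2}}\Big(\big|\Ric-\tfrac Rng\big|-\tfrac{R}{\sqrt{n(n-1)}}\Big)^2 .$$
The right side vanishes for the Ricci tensor of $S^{n-1}\times\RR$, so this condition does not follow from $|W_g|\le\varepsilon R$ for any $\varepsilon>0$. There are also classifications under positivity of the full curvature tensor, such as nonnegative curvature operator \cite{MW} or uniformly positive isotropic curvature (see \cite{Naff}, and \cite{BT} for recent pinching estimates).

Our hypothesis is a one-sided bound on $W_g$ that leaves the traceless Ricci tensor free. Put
$$\gamma_n=\frac1{n(n-1)}\quad(n=4\text{ or }n\ge16),\qquad\gamma_n=\frac1{n(n+2)}\quad(5\le n\le15).$$

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\ge4$, be a complete gradient shrinking soliton on which every eigenvalue of $W_g$ is at least $-\gamma_nR$. Then $M$ is a finite quotient of

(i) $\RR^n$, or

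(ii) a round cylinder $S^m\times\RR^{n-m}$ with $\frac n2\le m\le n$, or

(iii) an Einstein symmetric space of compact type, not of constant curvature.

\noindent Case (iii) does not occur when $5\le n\le15$.
\end{theorem}

All the spaces listed satisfy $W_g\ge-\frac R{n(n-1)}$, so for $n\ge16$ the theorem characterizes them. Equality is attained by every space in (iii) and by $S^{n/2}\times\RR^{n/2}$. For an Einstein metric this inequality says $\Rm\ge0$, and one recovers Tachibana's theorem \cite{Ta}. The case $n=4$ follows at once from Li-Ni-Wang \cite{LNW} and is not new. For $5\le n\le15$ our proof does not reach the constant $\frac1{n(n-1)}$. Nevertheless, the following form of Theorem \ref{zhang} is optimal in every dimension.

\begin{corollary}\label{gap}
Let $n\ge4$ and $\gamma<\frac1{(n-1)(n-2)^2}$. A complete gradient shrinking soliton with $W_g\ge-\gamma R$ is a finite quotient of $\RR^n$, $S^{n-1}\times\RR$ or $S^n$. For $\gamma=\frac1{(n-1)(n-2)^2}$ this fails on $S^{n-2}\times\RR^2$.
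\end{corollary}

The same proof applies to the norm $|W_g|^2=\sum W_{ijkl}^2$.

\begin{theorem}\label{norm}
A complete gradient shrinking soliton of dimension $n\ge5$ with $|W_g|\le\frac{2R}{5(n+4)}$ is a finite quotient of $\RR^n$ or of a round cylinder $S^m\times\RR^{n-m}$.
\end{theorem}

Here the order $1/n$ is best possible, because the Einstein product $S^{n/2}\times S^{n/2}$ has $|W_g|^2=\frac{2R^2}{(n-1)(n-2)}$.

The proof in \cite{Zh} rests on a Hamilton-Ivey type estimate. We show instead that, apart from a borderline case, $|\Rm|^2/|\Ric|^2$ is subharmonic for a weighted Laplacian. Dividing the curvature by $R$ and applying a Liouville theorem is the method of \cite{NW,PW,Ca,LNW}. To our recollection, the cones defined by this quotient go back to B\"ohm and Wilking, and Beitz \cite{Be} studied solitons in such cones assuming their conjecture on the maximum of the cubic Weyl term (see \cite[Conjecture A]{Po}). We do not use that conjecture. The new ingredient is an algebraic inequality which is an equality on all the cylinders concerned. To obtain it we apply Tachibana's inequality to the difference between $W_g$ and a multiple of the Weyl part of $\Ric\wedge\Ric$.

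Section 2 is devoted to this inequality. In Section 3 we apply it to solitons and prove the three results above.

\section{An Algebraic Lemma}

Let $n\ge5$, $p=n-1$ and $\theta=np\gamma_n$. Thus $\theta=1$ for $n\ge16$, and $\theta=\frac p{n+2}$ otherwise. For algebraic curvature tensors on $\RR^n$ we use $\la S,T\ra=\tr(ST)$, so that $\|T\|^2=\frac14|T|^2$. For symmetric matrices $h,h'$ put $(\mathring Th)_{ij}=\sum T_{ikjl}h_{kl}$ and $(h\wedge h')(u\wedge v)=\frac12(hu\wedge h'v+h'u\wedge hv)$. Hamilton's map $Q(T)=T^2+T^\#$ is given by
\begin{equation}\label{Q}
Q(T)_{ijkl}=\sum_{a,b}\Big(\tfrac12T_{ijab}T_{klab}+T_{iakb}T_{jalb}-T_{ialb}T_{jakb}\Big).
\end{equation}
The trilinear form $\la Q(\cdot,\cdot),\cdot\ra$ obtained by polarization is totally symmetric, and $Q$ maps Weyl tensors to Weyl tensors \cite{Hu,BW}.

Let $W$ be a Weyl tensor and $E$ a traceless symmetric matrix. Define
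\begin{gather*}
q=|E|^2,\quad V=\frac{(n-2)^2q}{np},\quad\rho=p+V,\quad\Omega=\frac{n^2p}{2(n-2)},\quad\omega=\frac{\|W\|^2}\Omega,\\
\lambda=\frac{\la\mathring WE,E\ra}{nq},\quad w=-\frac{\tr E^3}q,\quad\eta=\frac{n-2+n\lambda+2w}\rho,\quad\Lambda=\eta V,
\end{gather*}
with $\lambda=w=0$ if $E=0$. Finally put
$$\mathcal E=\frac{p\|W\|^2-\la Q(W),W\ra}\Omega,\qquad H=\mathcal E+V(1-\lambda)-\Lambda(1-\omega).$$

\begin{lemma}\label{alg}
We have $H\ge0$ for every $E$, provided that $W$ satisfies

(i) $\la Q(T),W\ra\le p\theta\|T\|^2$ for all Weyl tensors $T$;

(ii) $\la\mathring Wh,h\ra\le n\theta|h|^2$ for all traceless symmetric $h$;

(iii) $\omega\le1$.
\end{lemma}

\begin{proof}
Suppose $H<0$, and put $y=1-\omega$. Since $\mathcal E\ge0$ and $\lambda\le\theta\le1$, we have $V>0$ and
\begin{equation}\label{neg}
0\le1-\lambda<\eta y .
\end{equation}
In particular $y>0$ and $\eta>0$. Keeping $W$ and $q$ fixed, we may assume that $E$ minimizes $H$, that is, maximizes $(\rho+ny)\lambda+2yw$. Lagrange's condition then reads
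\begin{equation}\label{EL}
\mathring WE=n\lambda E+aU,\qquad U=E^2+wE-\frac qn\id,\qquad a=\frac{3ny}{\rho+ny}.
\end{equation}
Here $U$ is orthogonal to $\id$ and to $E$, and
\begin{equation}\label{abound}
a^2\le\frac{9ny}{4\rho},\qquad a\le\frac{3n}{n+\rho}.
\end{equation}

Choose an orthonormal basis in which $E=\operatorname{diag}(x_i)$ and $U=\operatorname{diag}(U_i)$, and write $T_{ij}=T_{ijij}$. The Weyl part $D$ of $E\wedge E$ is diagonal in the basis $e_i\wedge e_j$, with
$$D_{ij}=x_ix_j+\frac{x_i^2+x_j^2}{n-2}-\frac q{p(n-2)}\qquad(i\ne j).$$
Set
$$s=|U|^2/q,\qquad\tau=w^2+s,\qquad\sigma=1-\tau/V .$$
Then $z:=\la W,D\ra=\frac12n\lambda q$, and $\tr E^4=\frac{q^2}n+q\tau$ gives $\|D\|^2=\frac{n-2}{2p}q^2\sigma$. So $\hat D=\frac{n-2}VD$ satisfies
\begin{equation}\label{Dhat}
\la W,\hat D\ra=\Omega\lambda,\qquad\|\hat D\|^2=\Omega\sigma .
\end{equation}
Hence $0\le\sigma\le1$ and $\lambda^2\le\sigma\omega$. From $2w\le1+w^2\le1+V$ we get $\eta\le1+n\lambda/\rho$, so \eqref{neg} excludes $\lambda\le0$. Therefore $0<\lambda<1$ and $\sigma>0$. We put $\ell_*=\lambda/\sigma$ and note that $\lambda\ell_*\le\omega$.

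Let $\chi$ be the smallest number $\ge\frac12$ such that
\begin{multline}\label{chi}
(x_1x_2+x_3x_4)(t_1^2+2t_2t_3)+(x_1x_3+x_2x_4)(t_2^2+2t_1t_3)\\
+(x_1x_4+x_2x_3)(t_3^2+2t_1t_2)\le\chi q\,(t_1^2+t_2^2+t_3^2)
\end{multline}
whenever $t_1+t_2+t_3=0$, for every ordering of the $x_i$. Put $\delta=\max\{0,\frac{n\chi}{n-2}-1\}$.

\begin{claim}
We have $\chi\le1$. If $\delta>0$, then $\sigma\ge\frac{2p\chi^2}{3(n-2)}$. If $n\ge16$, then $s\ge\frac{p(n-4)}{16}\delta^2V$.
\end{claim}

Normalize $\sum t_i^2=1$. The three factors involving $t$ on the left of \eqref{chi} are then $b_i=3t_i^2-1$, and $\sum b_i=0$, $|b_i|\le1$, $\sum b_i^2=\frac32$. Let $A_1=\frac12(x_1+x_2-x_3-x_4)$, and define $A_2,A_3$ from the other two pairings. The left side of \eqref{chi} equals $\sum b_iA_i^2\le\max A_i^2\le q$, so $\chi\le1$.

Now let $\delta>0$. Then $\chi>\frac12$, so equality is attained in \eqref{chi}. The diagonal Weyl tensor $T$ whose only entries are $T_{12}=T_{34}=b_1$, $T_{13}=T_{24}=b_2$, $T_{14}=T_{23}=b_3$ has $\|T\|^2=3$ and $\la T,D\ra=\chi q$. Thus $\chi^2q^2\le3\|D\|^2$, which is the second assertion.

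For the third, reorder so that $A_1>0$ and $A_1^2=(1-\epsilon)q\ge\chi q$. Then $0\le\epsilon<\frac2n\le\frac18$. Put $u=\frac12(x_1+x_2)$ and $v=-\frac12(x_3+x_4)$. Since $u+v=A_1$ and $u^2+v^2\le q/2$, we have $uv\ge(\frac14-\frac\epsilon2)q$ and $u,v>0$. By convexity,
$$\tfrac v2(U_1+U_2)+\tfrac u2(U_3+U_4)\ge v\big(u^2+wu-\tfrac qn\big)+u\big(v^2-wv-\tfrac qn\big)=A_1\big(uv-\tfrac qn\big).$$
As $\tr U=0$, the left side is at most $|U|(\frac q4-\frac{A_1^2}n)^{1/2}$. With $b=\frac14-\frac1n\ge\frac3{16}$ we obtain
$$\frac{|U|^2}{q^2}\ge\frac{(1-\epsilon)(b-\epsilon/2)^2}{b+\epsilon/n}\ge b(1-\epsilon)^2(1-3\epsilon)^2\ge b(1-4\epsilon)^2 .$$
Since $(n-2)\delta\le2-n\epsilon\le2(1-4\epsilon)$, Claim 1 follows.

\medskip
Let $c=1$ if $n\le15$, and $c=\frac1{1+\delta}$ if $n\ge16$. Define
$$\zeta=1-c,\qquad\ell=c\min\{\ell_*,\Lambda/p\},\qquad\kappa=\ell/\ell_*,\qquad\mu=\big(\tfrac{n-3}{n-2}\big)^2 .$$
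Note that $0<\kappa\le1$ and $\mu\le(p/n)^2$. By Claim 1,
\begin{equation}\label{zeta}
\zeta>0\quad\Longrightarrow\quad n\ge16,\quad\zeta\le\tfrac18,\quad\zeta^2V\le s/11 .
\end{equation}

\begin{claim}
$H\ge F(\ell)-s(N_1+N_2)$, where
\begin{gather*}
F(\ell)=p(1-\lambda)(2\lambda\ell-\sigma\ell^2)+\Lambda\lambda\ell_*+V(1-\lambda)-\Lambda,\\
N_1=\frac{2pa^2\ell}{n^2}\Big(1-\frac\kappa2+\frac{\kappa^2}{12}\Big),\qquad N_2=\frac{\mu p\ell^3}{8V}.
\end{gather*}
\end{claim}

Put $\beta=(n-2)\ell/V$, so that $\beta D=\ell\hat D$ and $\beta q=\frac{np\ell}{n-2}$. Put $\Lambda'=\Lambda+p(1-\theta)$. We first check that
\begin{equation}\label{off}
\beta q\chi\le p\ell(1+\delta)\le\Lambda' .
\end{equation}
This is clear if $n\ge16$ or $\delta=0$. Otherwise $\ell\le\theta/\sigma$ and Claim 1 give
$$\ell\delta\le\frac3{n+2}\cdot\frac{n\chi-n+2}{2\chi^2}\le\frac3{n+2}=1-\theta .$$

By (i), the form $B(S,T)=p\theta\la S,T\ra-\la Q(S,T),W\ra$ is nonnegative on Weyl tensors. Applying this to $W-\beta D$, we get
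\begin{equation}\label{start}
\begin{split}
\Omega\big(H-V(1-\lambda)+\Lambda\big)&=B(W,W)+\Lambda'\|W\|^2\\
&\ge2\beta B(W,D)-\beta^2B(D,D)+\Lambda'\|W\|^2 .
\end{split}
\end{equation}
Decompose $W=\ell_*\hat D+T+W_o$ orthogonally, where $T$ is diagonal and $W_o$ is the off-diagonal part of $W$. Let $J_{ij}=(W_{ij}+\lambda)(x_i-x_j)$ and $|J|^2=\sum_{i<j}J_{ij}^2$. By \eqref{EL}, $\sum_jJ_{ij}=-aU_i$. Hence $J^0_{ij}=J_{ij}+\frac an(U_i-U_j)$ has zero row sums, and $|J|^2=|J^0|^2+\frac{a^2}n|U|^2$.

We treat the terms of \eqref{start} in turn. By \eqref{Q},
$$\la Q(W),D\ra=\la Q(W),E\wedge E\ra=\tfrac12|\mathring WE|^2+\sum_{i,j,k,l}x_ix_j\big(\tfrac14W_{ijkl}^2-\tfrac12W_{ikjl}W_{jkil}\big).$$
Sort the last sum by the number of distinct indices. Two indices contribute
$$-\tfrac12\sum_{i<j}W_{ij}^2(x_i-x_j)^2=-\tfrac12\big(|J|^2+n\lambda^2q\big).$$
A component $t=W_{ikjk}$ with three distinct indices contributes $-t^2(x_k-x_i)(x_k-x_j)\le\frac q2t^2$, and it contributes $2t^2$ to $\|W_o\|^2$. Four indices, say $1,2,3,4$, contribute the left side of \eqref{chi} with $(t_1,t_2,t_3)=(W_{1234},W_{1342},W_{1423})$, and they contribute $2\sum t_i^2$ to $\|W_o\|^2$. Since $|\mathring WE|^2=n^2\lambda^2q+a^2|U|^2$, it follows that
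\begin{equation}\label{BWD}
2B(W,D)\ge2p(\theta-\lambda)z+|J^0|^2-\tfrac pna^2|U|^2-\chi q\|W_o\|^2 .
\end{equation}

Next, $Q(D)$ is diagonal with entries $D_{ij}^2+\sum_{k\ne i,j}D_{ik}D_{jk}$. Let $\Gamma_{ij}=\frac12\sum_{k\ne i,j}(D_{ik}-D_{jk})^2$. The matrices $(W_{ij})$ and $(Q(D)_{ij})$ have zero row sums, so
$$\la Q(D),W\ra=-\sum_{i<j}W_{ij}\Gamma_{ij},\qquad\sum_{i<j}\Gamma_{ij}=p\|D\|^2 .$$
For a constant $C$ independent of $i,j$ we have
\begin{align*}
2\Gamma_{ij}&=(x_i-x_j)^2\Big[q-x_i^2-x_j^2-\frac{(x_i+x_j)^2}{n-2}\Big]\\
&=(x_i-x_j)\Big[C(x_i-x_j)-\frac p{n-2}(x_i^3-x_j^3)+\sqrt\mu\,(U_ix_j-x_iU_j)\Big].
\end{align*}
Multiply by $W_{ij}+\lambda$ and sum over $i<j$. The matrix $(U_ix_j-x_iU_j)$ has zero row sums and norm $\sqrt q\,|U|$, so
\begin{equation}\label{BDD}
B(D,D)\le p(\theta-\lambda)\|D\|^2+\frac{pa}{2(n-2)}\la U,E^3\ra+\frac{\sqrt{\mu q}}2|J^0||U| .
\end{equation}

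Finally, the formula for $D_{ij}$ gives $\la\mathring DE,U\ra=-\frac n{n-2}\la U,E^3\ra$. Since $\ell_*\hat D=\frac\beta\kappa D$, \eqref{EL} yields
$$a|U|^2+\frac{n\beta}{(n-2)\kappa}\la U,E^3\ra=\sum_{i<j}T_{ij}(x_iU_j+x_jU_i)\le\sqrt q\,|U|\,\|T\| .$$
Complete the square in $\|T\|$ and use $\frac{p\beta q}{16n\Lambda'}\le\frac p{16(n-2)}\le\frac1{12}$. This gives
\begin{equation}\label{Tterm}
\Lambda'\|T\|^2-\frac{pa\beta^2}{2(n-2)}\la U,E^3\ra\ge\frac pn\beta a^2|U|^2\Big(\frac\kappa2-\frac{\kappa^2}{12}\Big).
\end{equation}

Insert \eqref{BWD}--\eqref{Tterm} into \eqref{start}, discard $W_o$ by \eqref{off}, and complete the square in $|J^0|$. By \eqref{Dhat}, the right side of \eqref{start} is at least
$$\Omega\big[p(\theta-\lambda)(2\lambda\ell-\sigma\ell^2)+\Lambda'\lambda\ell_*\big]-\beta|U|^2\Big[\frac{pa^2}n\Big(1-\frac\kappa2+\frac{\kappa^2}{12}\Big)+\frac{\mu\beta^2q}{16}\Big].$$
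Now $\lambda\ell_*\ge2\lambda\ell-\sigma\ell^2$, $\beta|U|^2=2\Omega\ell s/n$ and $\beta^2q=np\ell^2/V$. This proves Claim 2.

\medskip
To reach a contradiction it remains to prove the scalar inequality
\begin{equation}\label{goal}
F(\ell)\ge s(N_1+N_2).
\end{equation}
Put $d=1-\lambda-w$ and $P=p\lambda-\sigma\Lambda=\sigma(p\ell_*-\Lambda)$. The definition of $\eta$ can be rewritten as
\begin{equation}\label{eta1}
(\eta-1)(p+\tau)=P+\lambda-(1-w)^2-s .
\end{equation}
Also $w^2\le(1-\sigma)V\le(1-\lambda^2)V$, so $(n\lambda+2w)^2\le n^2+4V=(n-2)^2+4\rho$. This says
\begin{equation}\label{eta2}
\eta^2\rho\le2(n-2)\eta+4 .
\end{equation}
We distinguish three cases.

\medskip
\noindent{\bf Case 1.} $P\le0$. Then $\ell=c\ell_*$ and $p\ell_*\le\eta V$. By \eqref{eta1}, $\eta\le1+\lambda/p$. Together with \eqref{eta2} this gives
$$\eta(1-\lambda)\le1,\qquad\eta^2\rho\le\frac{2n^2}p,\qquad\eta^2V\le2(n-2)\eta+4-p\eta^2\le\frac{n^2}p .$$
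Expanding both sides, with $\lambda=\sigma\ell_*$ and $w^2+s=(1-\sigma)V$, one verifies the identity
$$\frac\rho VF(\ell_*)=\frac{(1-\lambda)\sigma}V\Big(p\ell_*-\frac{V(1-\ell_*)}{1-\lambda}\Big)^2+\frac{1-\lambda\ell_*}{1-\lambda}(d^2+s).$$
So $F(\ell_*)\ge sG$, where $G=\frac{yV}{\rho(1-\lambda)}$. By \eqref{neg}, $V\le\rho\eta G$. Using \eqref{abound} and $\kappa-\frac{\kappa^2}2+\frac{\kappa^3}{12}\le\frac7{12}$, we find
$$N_1\le\frac{21}{8n}\eta(1-\lambda)G\le\frac{21}{8n}G,\qquad N_2\le\frac{\mu(\eta^2V)(\eta^2\rho)}{8p^2}G\le\frac{n^2}{4p^2}G\le\frac{25}{64}G .$$
If $\zeta=0$, then \eqref{goal} follows from $\frac{21}{40}+\frac{25}{64}<1$. If $\zeta>0$, then \eqref{zeta} gives
$$F(\ell_*)-F(\ell)=p(1-\lambda)\sigma\zeta^2\ell_*^2\le\frac{2n^2}{p^2}\zeta^2VG\le\frac{sG}4,$$
and \eqref{goal} follows from $\frac{21}{128}+\frac{25}{64}+\frac14<1$.

\medskip
In the other two cases $P>0$, so $\Lambda<p\ell_*$ and $\ell=c\Lambda/p$. Then
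$$\frac p\Lambda(N_1+N_2)\le cK,\qquad K:=\frac{2pa^2}{n^2}+\frac{\mu\eta^2V}{8p}.$$
With $\bar\eta=\max\{\eta,1\}$, \eqref{abound} and \eqref{eta2} give
\begin{equation}\label{K}
K\le\frac9{2n}\cdot\frac p\rho+\frac{\bar\eta}4\cdot\frac V\rho\le\bar\eta\max\Big\{\frac9{2n},\frac14\Big\}.
\end{equation}
In $F(\ell)/\Lambda$ substitute first $\frac1\eta=2c-c^2\eta+\frac{(1-c\eta)^2}\eta$, and then $p\eta=p(1+\lambda)-(1-\lambda)+2w-\Lambda$. The result is
\begin{equation}\label{Fid}
\begin{split}
\frac p\Lambda F\Big(\frac{c\Lambda}p\Big)={}&c^2\big[\eta\tau-2(1-\lambda)w+(1-\lambda)^2\big]+\lambda(1-\sigma)(p\ell_*-c^2\Lambda)\\
&+p(1-\lambda)\frac{(1-c\eta)^2}\eta-p(1-c)^2(1-\lambda^2).
\end{split}
\end{equation}
This identity holds for every value of $c$. The square bracket equals $d^2+s+(\eta-1)\tau$.

\medskip
\noindent{\bf Case 2.} $P>0$ and $\eta\ge1$. If $\zeta=0$, then $\frac p\Lambda F(\ell)\ge\eta s\ge Ks$, as required.

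Let $\zeta>0$. Then $s>0$, $\sigma<1$, and $cK\le\frac13c^2\eta$ by \eqref{zeta} and \eqref{K}. Put $r=s/\tau$. Since $(w^2+\frac23s)(1-\frac23r)\ge w^2$, we have
$$w^2+\tfrac23s-2(1-\lambda)w+(1-\lambda)^2\ge\tfrac23r(1-\lambda)^2 .$$
Moreover $p\ell_*-c^2\Lambda\ge\zeta p\lambda/\sigma$, and
$$1-\lambda^2\le\Big(1+\frac1k\Big)(1-\lambda)^2+k\lambda^2\qquad\text{for }k=\frac{1-\sigma}{\sigma\zeta}.$$
As $\zeta=c\delta$, \eqref{Fid} now gives
$$\frac p\Lambda F(\ell)-cKs\ge\frac{c^2(1-\lambda)^2}{1-\sigma}\Big[\frac{2s}{3V}-p\delta^2(1-c\sigma)\Big].$$
By Claim 1, $\frac{2s}{3V}\ge\frac12p\delta^2$ and $c\sigma\ge\frac{2p\chi}{3n}\ge\frac23\cdot\frac{15}{16}\cdot\frac78>\frac12$. This proves \eqref{goal}.

\medskip
\noindent{\bf Case 3.} $P>0$ and $\eta<1$. By \eqref{neg}, $1-\lambda<\eta(1-\lambda\ell_*)$. Hence $\ell_*<1$, $\sigma>\lambda$, and $\tau<(1-\lambda)V<\Lambda<p$. From $\tau=(1-\sigma)\Lambda/\eta\le p(\ell_*-\lambda)/\eta$ we also get
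$$\lambda\tau\le\frac{p(\lambda\ell_*-\lambda^2)(1-\lambda\ell_*)}{1-\lambda}\le\frac{p(1-\lambda^2)^2}{4(1-\lambda)}\le p(1-\lambda).$$
Therefore
$$\varphi:=\max\Big\{\frac\tau{p+\tau},\,2\zeta(1-\lambda)\Big\}\le\min\Big\{1-\lambda,\frac12\Big\}.$$
By \eqref{eta1},
$$(1-\eta)(p+\tau)+P=(1-w)^2-\lambda+s=\frac{d^2-\lambda w^2}{1-\lambda}+s .$$
We have $\frac p\Lambda\big(F(\Lambda/p)-F(\ell)\big)=(1-\lambda)(2\zeta P+\zeta^2\sigma\Lambda)$. So \eqref{Fid}, used with $1$ in place of $c$, gives
$$\frac p\Lambda F(\ell)\ge d^2+s-(1-\eta)\tau-2\zeta(1-\lambda)P-\zeta^2V\ge(1-\varphi)s-\zeta^2V .$$
If $\zeta>0$, then \eqref{goal} follows from \eqref{zeta}, \eqref{K} and $\frac12+\frac1{11}+\frac9{32}<1$.

If $\zeta=0$, we need $\varphi+K\le1$. Put $v=\min\{V,p\}$. Then $\varphi\le\frac v{p+v}$, $\eta^2V\le v$ and $a\le\frac{3n}{n+p+v}$, so it suffices to show
$$\frac{18(p+v)}{(n+p+v)^2}+\frac{\mu v(p+v)}{8p^2}\le1 .$$
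For $n\ge6$ the left side is at most $\frac9{2n}+\frac14\le1$. For $n=5$ it is at most $\frac9{10}+\frac{21}{288}<1$ when $v\le3$, and at most $\frac78+\frac19<1$ when $3\le v\le4$.

Thus \eqref{goal} holds in all cases, which contradicts $H<0$.
\end{proof}

\section{Proof of the Main Theorem}

We will use the following facts about a complete gradient shrinking soliton. Its fundamental group is finite \cite{Wy}. Either it is the flat $\RR^n$ or $R>0$ everywhere \cite{Ch,PRS}. It satisfies $\int_M|\Ric|^2e^{-f}<\infty$ \cite[Theorem 1.1]{MS}. With $\Delta_f=\Delta-\nabla_{\nabla f}$, Hamilton's evolution equations \cite{Ha} become
\begin{equation}\label{ham}
\Delta_f\Rm=\Rm-2Q(\Rm),\qquad\Delta_fR=R-2|\Ric|^2 .
\end{equation}

We also need Yau's Liouville theorem in the following form (compare \cite{PW}). Let $\psi>0$ be smooth and $b\in\RR$. Let $u$ be locally Lipschitz on $M$, and smooth with $\dv(\psi\nabla u)\ge0$ on $\{u>b\}$. \emph{If $\int(u-b)_+^2\psi<\infty$, then $(u-b)_+$ is constant.} Indeed, integration by parts gives
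$$\int\phi^2|\nabla(u-b)_+|^2\psi\le4\int|\nabla\phi|^2(u-b)_+^2\psi$$
for every cutoff function $\phi$, and we let $\phi\to1$ with $\sup|\nabla\phi|\to0$.

Assume for now that $n\ge5$ and $R>0$. Define a traceless symmetric tensor $E$ and a Weyl tensor $W$ by
$$\mathcal R:=\frac{np}R\Rm=I+2E\wedge\id+W ,$$
and use the notation of Section 2 at each point. The hypothesis of Theorem \ref{main} says $W\ge-\theta I$. The hypothesis of Theorem \ref{norm} implies $|W|\le\frac25p\theta$ and $\omega<1$. In the next three statements we assume one of these two hypotheses.

\begin{proposition}\label{hyp}
The tensor $W$ is bounded and satisfies (i) and (ii) of Lemma \ref{alg}.
\end{proposition}

\begin{proof}
Suppose $X=W+\theta I\ge0$. Then $W$ is bounded, because $\tr W=0$. Let $\phi_\alpha\in\Lambda^2=\mathfrak{so}(n)$ be an orthonormal eigenbasis of $X$, with eigenvalues $\xi_\alpha$. Since $\Ric(X)=p\theta\,\id$, Tachibana's formula \cite{Ta} for the curvature term of the Lichnerowicz Laplacian reads
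$$\sum_\alpha\xi_\alpha\|\phi_\alpha\cdot T\|^2=4\big(p\theta\|T\|^2-\la Q(T),X\ra\big),$$
where $\phi_\alpha$ acts on $T$ as a derivation. For a Weyl tensor $T$ we have $\la Q(T),I\ra=0$, and (i) follows. For traceless $h=\operatorname{diag}(h_i)$,
\begin{equation}\label{berger}
\sum_{i<j}X_{ijij}(h_i-h_j)^2=n\theta|h|^2-\la\mathring Wh,h\ra ,
\end{equation}
which gives (ii).

If instead $|W|\le\frac25p\theta$, then \eqref{Q} and the Cauchy-Schwarz inequality give
\begin{equation}\label{CS}
\la Q(T),W\ra\le\tfrac52|W|\,\|T\|^2,\qquad\la\mathring Wh,h\ra\le|W||h|^2 ,
\end{equation}
and (i), (ii) follow again.
\end{proof}

\begin{proposition}\label{dich}
We have $\nabla W=0$, and one of the following holds:

(a) $\omega<1$ and $\nabla E=0$;

(b) $\omega\ge1$ and $V(\omega-\lambda)\equiv0$.
\end{proposition}

\begin{proof}
Let $\psi=R^2e^{-f}$, $L=\Delta+\nabla_{\nabla\log\psi}$ and $k=\frac{4R}{np}$. By \eqref{ham}, $L\mathcal R=\frac k2(\rho\mathcal R-Q(\mathcal R))$. The decomposition of $Q$ in \cite[Section 2]{BW} gives
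$$Q(\mathcal R)=\rho I+2\big[(n-2)E-2(E^2-\tfrac qn\id)+\mathring WE\big]\wedge\id+Q(W)+(n-2)D ,$$
where $D$ is the Weyl part of $E\wedge E$. Hence
\begin{align}
L\omega&=\tfrac2\Omega\|\nabla W\|^2+k\big(\mathcal E+V(\omega-\lambda)\big),\label{Lom}\\
LV&=\tfrac{2(n-2)^2}{np}|\nabla E|^2+kV(V+1-2w-n\lambda).\label{LV}
\end{align}
By Proposition \ref{hyp}, $\mathcal E\ge0$ and $\lambda\le1$. By \cite{MS}, $\int(1+|E|^2)\psi<\infty$.

First we bound $V$. Since $\|D\|^2\ge0$, we have $w^2\le V$, and so $V+1-2w-n\lambda\ge(\sqrt V-1)^2-n$. By \eqref{LV} and Kato's inequality, $L\sqrt V\ge0$ where $\sqrt V>1+\sqrt n$. The Liouville theorem shows that $V$ is bounded.

Next, $L\omega\ge0$ where $\omega\ge1$, so $(\omega-1)_+$ is constant. If $\omega$ is a constant $\ge1$, then \eqref{Lom} gives $\nabla W=0$ and (b).

Otherwise $\omega\le1$, and the bounded function
$$\Psi=\frac{1-\omega}\rho=\frac2n\Big(1-\frac{(n-2)\|\Rm\|^2}{|\Ric|^2}\Big)$$
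is nonnegative and not identically zero. Because $V+1-2w-n\lambda=\rho(1-\eta)$, equations \eqref{Lom} and \eqref{LV} give
$$-\frac{\dv(\rho^2\psi\nabla\Psi)}{\rho\psi}=L\omega+\Psi LV=\frac2\Omega\|\nabla W\|^2+\frac{2(n-2)^2}{np}\Psi|\nabla E|^2+kH .$$
By Lemma \ref{alg}, each term on the right is nonnegative. Since $\rho$ is bounded, $\int\rho^2\psi<\infty$. The Liouville theorem, applied to $1-\Psi$ with the weight $\rho^2\psi$, shows that $\Psi$ is a positive constant. So each term on the right vanishes, which gives $\nabla W=0$ and (a).
\end{proof}

\begin{corollary}\label{sym}
$M$ is locally symmetric.
\end{corollary}

\begin{proof}
We pass to the universal cover. It suffices to show that $E$ is parallel and $R$ is constant.

In case (a), $\Ric/R$ is parallel. By de Rham's theorem its eigenspaces split $M$ as a product, and the scalar curvature of each factor is a constant multiple of $R$. If two of these multiples are nonzero, then $R$ is constant. If only one is nonzero and that factor has dimension at least 3, then $R$ is constant by Schur's lemma. If that factor were a surface, we would have $|\Ric|^2=R^2/2$ and $\|\Rm\|^2\ge R^2/4$. This gives $\Psi\le0$, contrary to $\omega<1$.

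In case (b), Schur's lemma finishes the proof if $E\equiv0$. So let $E\ne0$ at a point $x$. There $1\le\omega=\lambda\le\theta\le1$. Thus $X=W+I$ is nonnegative and parallel, with $\Ric(X)=p\,\id$. Call an orthogonal projection $\Pi$ of $T_xM$ \emph{splitting} if $X$ vanishes on $\operatorname{im}\Pi\wedge\ker\Pi$. By \eqref{berger}, the projection onto an eigenspace of $E$ is splitting.

If $\Pi$ is splitting, the first Bianchi identity shows that $X_{ijkl}=0$ unless all four indices lie in the same block. Hence $\mathring X\Pi=p\Pi$, and $\mathring Xh$ commutes with $\Pi$ for every $h$. It follows that any two splitting projections commute, so there are only finitely many. The holonomy group is connected and permutes them, so it fixes each one.

Therefore $M=M_1\times M_2$, and both $X$ and $\mathcal R=X+2E\wedge\id$ vanish on mixed planes. This forces $E=u\,\id$ on $TM_1$ and $E=-u\,\id$ on $TM_2$ for some function $u$. Since $E(x)$ is nonzero and traceless, both factors have dimension $n/2\ge3$. By Schur's lemma they are Einstein, so $E$ is parallel and $R$ is constant.
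\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{gap}]
We may assume $R>0$. For $n\ge5$, $M$ is locally symmetric by Corollary \ref{sym}. For $n=4$, the traceless $3\times3$ blocks $W_g^\pm$ are at least $-R/12$, hence at most $R/6$. This is nonnegative isotropic curvature. By the corollary at the end of \cite{LNW}, the universal cover is then $S^4$, $\mathbb{CP}^2$, $S^2\times S^2$, $S^2\times\RR^2$ or $S^3\times\RR$.

In all cases the universal cover is $N^m\times\RR^{n-m}$, where $N$ is symmetric and has no flat factor. The identity $2\Ric(\nabla f)=\nabla R=0$ shows that $f$ is constant along $N$, so $\Ric_N=\frac12g_N$ and $R=\frac m2$.

Suppose $N$ does not have constant curvature. Then its holonomy algebra is a proper subalgebra of $\mathfrak{so}(m)$, so its curvature operator has a kernel. On this kernel
$$W_g=\frac R{n-2}\Big(\frac1{n-1}-\frac2m\Big)\le-\frac R{n(n-1)},$$
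with equality only if $m=n$. So $m=n$ and $\gamma_n=\frac1{n(n-1)}$, which is case (iii).

Suppose $N=S^m$, and put $k=n-m$. If $k\le1$, then $W_g=0$. If $k\ge2$, the eigenvalues of $W_g$ are $\frac R{(n-1)(n-2)}$ times
$$1,\qquad\frac{k(k-1)}{m(m-1)},\qquad-\frac{k-1}m .$$
The least eigenvalue is at least $-\frac R{n(n-1)}$ exactly when $m\ge\frac n2$. This proves Theorem \ref{main}.

For $k\ge2$ the least eigenvalue is at most $-\frac R{(n-1)(n-2)^2}$, with equality when $k=2$. Since $\frac1{(n-1)(n-2)^2}\le\gamma_n\le\frac1{n(n-1)}$ for all $n\ge4$, Corollary \ref{gap} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
We may assume $R>0$. By Corollary \ref{sym}, the universal cover is $N^m\times\RR^{n-m}$ as above. Let $T$ be the curvature tensor of $N$ minus its constant curvature part, extended by zero. It is a Weyl tensor, and \eqref{ham} on $N$ gives $Q(T)=\frac12T$. By \eqref{CS},
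$$\tfrac12\|T\|^2=\la Q(T),W_g\ra\le\frac R{n+4}\|T\|^2 .$$
Since $R\le\frac n2$, we get $T=0$. Thus $N$ is a round sphere.
\end{proof}

\end{document}
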